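\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\bW}{\overline{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}

\title{Classification of Discretely Holomorphic Parafermions\\ in the Chiral Potts Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ikhlef and Weston found four lattice parafermions in the $\Z_N$ chiral Potts model that obey twisted discrete holomorphicity relations. We prove that their list is complete for $N\geq3$ and positive weights, apart from one explicit current at $N=4$. The classification covers all non-zero charges, all finite ranges and arbitrary position-dependent coefficients, modulo discrete gradients. It disproves the conjecture of Rajabpour and Cardy on the higher parafermions of the Fateev--Zamolodchikov model, and it shows that the discrete Cauchy--Riemann equations cannot be completed to a closed local linear system. Conversely, we show that a discretely holomorphic parafermion with charges coprime to $N$ forces a non-degenerate positive $\Z_N$ model to be of chiral Potts type. The converse is proved for individual weights when the parafermion is an order--disorder product, and along analytic families with a weak-coupling limit when its range is arbitrary.
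\end{abstract}

\section{Introduction}

The integrable chiral Potts model \cite{BPA} is a solution of the star-triangle relation with $\Z_N$ spins, whose rapidities lie on a curve of high genus. Its weights can be obtained from linear intertwining relations attached to the six-vertex model \cite{BS}. It deforms the Fateev--Zamolodchikov (FZ) clock model \cite{FZ}, whose expected scaling limit contains holomorphic currents of spin $m(N-m)/N$ for $1\leq m\leq N-1$ \cite{ZF}. The natural lattice candidates for these currents are the products of order and disorder operators introduced by Fradkin and Kadanoff \cite{FK}.

Rajabpour and Cardy \cite{RC} found that the product with $m=1$ is discretely holomorphic at the FZ point, and conjectured the same for the higher values of $m$. Using the quantum group currents of Bernard and Felder \cite{BF}, Ikhlef and Weston \cite{IW} constructed four parafermions that satisfy twisted discrete Cauchy--Riemann equations throughout the chiral Potts family. In the opposite direction, Alam and Batchelor \cite{AB} derived the star-triangle relation from discrete holomorphicity, assuming non-chiral weights, a rhombic embedding and the observable of \cite{RC}. For the quantum chain, Fendley \cite{Fen12} announced that the chiral Potts couplings follow from the existence of a parafermionic shift operator. Whether fractional-spin currents imply integrability in general is a question raised in \cite{Cardy,Fen21}. These works do not determine which currents exist when the observable is allowed to be an arbitrary finite-range operator.

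In this paper we make no assumption on the form of the observable, its spin or the embedding of the lattice. We (i) determine all charged currents of finite range in the chiral Potts model with positive weights, and (ii) prove converses to the theorem of \cite{IW} for general $\Z_N$ weights. The proof begins with the terms of largest support in a conserved quantity, as in Shiraishi's method for spin chains \cite{Shi}; see \cite{Fukai} for its use in a completeness proof. At finite lattice spacing these terms obey an equation that couples all their sites. The main step is to show, by the star-triangle relation, that solvability of this equation is preserved when one rapidity is varied. We can then pass to the Hamiltonian limit, where the disorder tail gives an obstruction.

Section~\ref{sec:CP} recalls the model. Section~\ref{sec:cur} defines currents and states the results. Section~\ref{sec:el} treats order--disorder products and Section~\ref{sec:range} treats currents of arbitrary range. Section~\ref{sec:phys} gives the consequences for the higher parafermions and the Cauchy--Riemann equations, and Section~\ref{sec:concl} states what remains open.

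\section{The Chiral Potts Model}\label{sec:CP}

\subsection{General $\Z_N$ weights}

Let $N\geq3$ and $\w=e^{2\pi i/N}$. Spins $\sigma\in\Z_N$ occupy the sites of the square lattice. A horizontal edge has weight $W(\sigma_{\rm left}-\sigma_{\rm right})$ and a vertical edge has weight $\bW(\sigma_{\rm upper}-\sigma_{\rm lower})$. Overall normalisations play no role. On the $N$th roots of unity $z$, define
\[
F_0(z)=\sum_{n\in\Z_N}\bW(n)z^n,\qquad F_1(\w^n)=W(n),\qquad F_{j+2}=F_j .
\]
We call the weights \emph{non-degenerate} if $W$, $\bW$ and their Fourier transforms have no zeros. This implies that
\begin{equation}\label{eq:ND}
F_j\ \text{has no zero, and}\ F_j(\w^dz)/F_j(z)\ \text{is non-constant for every}\ d\neq0\ \text{in}\ \Z_N .
\end{equation}

\subsection{Integrable weights}

Given rapidities $r=(x_r,y_r,\mu_r)$ and $s=(x_s,y_s,\mu_s)$ in $(\C^*)^3$, the chiral Potts recurrences are
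\begin{equation}\label{eq:CP}
\begin{aligned}
\mu_s(y_r-x_s\w^n)\,W(n)&=\mu_r(y_s-x_r\w^n)\,W(n-1),\\
(y_s-y_r\w^n)\,\bW(n)&=\mu_r\mu_s(x_r\w-x_s\w^n)\,\bW(n-1).
\end{aligned}
\end{equation}
For $F(z)=\sum_n\widehat F(n)z^n$, comparison of coefficients shows that
\begin{equation}\label{eq:Fourier}
(a+bz)F(z/\w)=(a'+b'z)F(z)\iff (a-a'\w^n)\widehat F(n)=(b'\w^n-b\w)\widehat F(n-1).
\end{equation}
So \eqref{eq:CP} says that $F_j$ satisfies the left-hand relation with
\begin{equation}\label{eq:quad}
(a,b,a',b')=\begin{cases}(y_s,\,-\mu_r\mu_sx_r,\,y_r,\,-\mu_r\mu_sx_s)&j=0,\\
(\mu_ry_s,\,-\mu_rx_r,\,\mu_sy_r,\,-\mu_sx_s)&j=1.\end{cases}
\end{equation}

The rapidities are taken on one of the following curves in $(\C^*)^3$:
\begin{align*}
\cC_k&:\quad kx^N=1-k'\mu^{-N},\quad ky^N=1-k'\mu^N\qquad(k^2+k'^2=1,\ kk'\neq0),\\
\cC_{\rm SD}&:\quad x^N+y^N=1,\quad \mu=1,\\
\cC_{\rm FZ}&:\quad y=e^{i\pi/N}x,\quad\mu=1 .
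\end{align*}
On $\cC_k$ one has $x^N+y^N=k(1+x^Ny^N)$. The self-dual and FZ curves arise as $k\to0$, with and without rescaling $x,y$ by $k^{1/N}$. All three curves are smooth and connected. For $\cC_k$, this holds because loops around $\mu^N=k'$ and $\mu^N=1/k'$ rotate $x$ and $y$ separately.

By a \emph{chiral Potts model} we mean the weights \eqref{eq:CP}, where $r$ and $s$ lie on the same one of these curves and
\begin{equation}\label{eq:gen}
(x_ry_r)^N\neq(x_sy_s)^N .
\end{equation}
On each curve $x^N$ and $y^N$ determine each other through a symmetric relation. Hence \eqref{eq:gen} implies $y_s^N\neq x_r^N$ and $y_s^N\neq y_r^N$. For both quadruples in \eqref{eq:quad}, the equations of the curve show that
\[
a^N-(-b)^N=a'^N-(-b')^N\quad\text{and}\quad a^N-a'^N=(-b)^N-(-b')^N
\]
are non-zero multiples of $y_s^N-x_r^N$ and $y_s^N-y_r^N$ respectively. By \eqref{eq:Fourier}, the weights are well defined and non-degenerate.

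Write $F_j^{rs}$ for the resulting functions, normalised by $F_j^{rs}(1)=1$. They are holomorphic in $s$ wherever \eqref{eq:gen} holds, and $F_j^{sr}=1/F_j^{rs}$. They are also holomorphic at $s=r$, with $F_j^{rr}=1$. Indeed, there $(a,b)=(a',b')$, the form $a+bz$ vanishes for at most one $z$, and the other $N-1$ relations determine $F_j$.

\subsection{Transfer matrix and star-triangle relation}

Let $X_i$ and $Z_i$ act on the $i$th spin of a row by $Xv_\sigma=\w^\sigma v_\sigma$ and $Zv_\sigma=v_{\sigma-1}$. Put
\[
h_{2i}=Z_i,\qquad h_{2i+1}=X_iX_{i+1}^{-1},\qquad g_j=F_j(h_j).
\]
Then $h_j^N=1$ and $h_jh_{j+1}=\w h_{j+1}h_j$, while more distant $h_j$ commute. The operator $g_j$ adds a vertical edge if $j$ is even and a horizontal edge if $j$ is odd. The lattice is thus a succession of layers $\tau\in\Z$, where layer $\tau$ is the product of the $g_j$ with $j\equiv\tau$. Congruences between site and layer indices are always modulo $2$.

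Let $G_j$ denote conjugation, $O\mapsto g_jOg_j^{-1}$, and put $\cG_\tau=\prod_{j\equiv\tau}G_j$. The star-triangle relation \cite{BPA} states that for $r,s,t$ on one curve
\[
\sum_{d}\bW_{rs}(a-d)W_{rt}(d-b)\bW_{st}(d-c)\ \propto\ W_{rs}(c-b)\bW_{rt}(a-c)W_{st}(a-b),
\]
with a factor independent of the spins $a,b,c$. If the three rapidities satisfy \eqref{eq:gen} pairwise, this gives
\begin{equation}\label{eq:YB}
G_j^{st}\,G_{j+1}^{rt}\,G_j^{rs}=G_{j+1}^{rs}\,G_j^{rt}\,G_{j+1}^{st}.
\end{equation}
For even $j$ this is immediate, and for odd $j$ one first replaces $(a,b,c,d)$ by $(-c,-b,-a,-d)$.

\section{Quasi-local Operators and Currents}\label{sec:cur}

In this section the weights need only satisfy \eqref{eq:ND}.

\subsection{Quasi-local operators}

Fix a \emph{charge} $c=(c_0,c_1)\in\Z_N^2$ with $c\neq(0,0)$, and set $c_{j+2}=c_j$. Let $n:\Z\to\Z_N$ satisfy $n_j=c_j$ far to the left and $n_j=0$ far to the right. It defines the \emph{monomial}
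\[
h^n=\cdots h_{j-1}^{n_{j-1}}h_j^{n_j}h_{j+1}^{n_{j+1}}\cdots .
\]
(On a finite row whose first spin is $i=1$, start the product at $h_1=X_1^{-1}$.) Up to a phase, $h^n$ equals $\prod_iZ_i^{n_{2i}}X_i^{n_{2i+1}-n_{2i-1}}$. This is a local operator of total degree $-c_1$ in the $X_i$, attached to a disorder tail of $Z^{c_0}$'s. The monomials are linearly independent, and we denote their span by $\cO_c$. The commutation relations give
\begin{equation}\label{eq:G}
G_jh^n=h^n\,\frac{F_j(\w^{\,n_{j+1}-n_{j-1}}h_j)}{F_j(h_j)} .
\end{equation}
We shall use two consequences repeatedly.
\begin{itemize}
\item[(G1)] $G_j$ changes only $n_j$, with coefficients that depend only on $n_{j-1},n_j,n_{j+1}$.
\item[(G2)] If $n_{j-1}=n_{j+1}$, then $G_j$ fixes $h^n$. Otherwise each of $G_j^{\pm1}h^n$ contains a monomial other than $h^n$.
\end{itemize}

Call the space between layers $\tau-1$ and $\tau$ \emph{row} $\tau$. Inserting $O\in\cO_c$ in row $\tau$ of a partition function is the same as inserting $\cG_\tau O$ in row $\tau+1$. Hence every product of finitely many spin and disorder operators, in any rows and with total charge $c$, can be written as an element of $\cO_c$ in a single row. Because the layers are invertible, a linear relation between such insertions holds for all top and bottom boundary spins of a large rectangle if and only if it holds in $\cO_c$.

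The Fradkin--Kadanoff parafermion $\psi_j$ is the monomial with $n_i=c_i$ for $i\leq j$ and $n_i=0$ for $i>j$. A general monomial has a \emph{left end} $\ell=\min\{j:n_j\neq c_j\}$, a \emph{right end} $m=\max\{j:n_j\neq0\}$ and a \emph{width} $m-\ell+1$. The monomials of width at most $0$ are exactly the $\psi_j$.

\subsection{Currents and fluxes}

Each row is a zigzag path on the covering lattice, which joins spin sites to dual sites. Label its vertices by $j\in\Z$, and call $(j,\tau)$ the edge of row $\tau$ from $j$ to $j+1$. For $j\equiv\tau$, the factor $g_j$ in layer $\tau$ is the plaquette bounded by the edges $j-1$ and $j$ of rows $\tau$ and $\tau+1$.

A family $J(j,\tau)\in\cO_c$ has \emph{finite range} if, for some $R$ independent of $(j,\tau)$, the exponents of all monomials in $J(j,\tau)$ agree with those of $\psi_j$ outside $[j-R,j+R]$. Such a family is a \emph{current} if its contour sum around every plaquette vanishes:
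\begin{equation}\label{eq:DH}
J(j-1,\tau+1)+J(j,\tau+1)=\cG_\tau\bigl[J(j-1,\tau)+J(j,\tau)\bigr]\qquad(j\equiv\tau).
\end{equation}
No translation invariance is required. Edge vectors $\delta z$, spin phases and the twists of \cite{IW} are all absorbed into $J$.

A current is \emph{elementary} if $J(j,\tau)=q_{j,\tau}\psi_j$ with $q_{j,\tau}\in\C$. The parafermions that \cite{IW} attaches to the generators $\bar e_0,e_0,\bar e_1,e_1$ give elementary currents of charges $(-1,-1)$, $(-1,1)$, $(1,1)$, $(1,-1)$.

A current is \emph{trivial} if it is a discrete gradient, $J(j,\tau)=\Phi(j+1,\tau)-\Phi(j,\tau)$. Here $\Phi$ has finite range and satisfies $\Phi(j,\tau+1)=\cG_\tau\Phi(j,\tau)$ at the vertices $j\not\equiv\tau$ shared by rows $\tau$ and $\tau+1$. Gradients satisfy \eqref{eq:DH} for any weights.

Since $c\neq0$, a given monomial occurs in only finitely many $J(j,\tau)$ of one row. The \emph{fluxes} $Q_\tau=\sum_jJ(j,\tau)$ are therefore well-defined formal sums of monomials. They satisfy
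\begin{equation}\label{eq:flux}
Q_{\tau+1}=\cG_\tau Q_\tau\quad(\tau\in\Z),\qquad\text{with all widths bounded above uniformly in $\tau$.}
\end{equation}

\begin{lemma}\label{lem:triv}
A current is trivial if and only if its fluxes vanish.
\end{lemma}

\begin{proof}
The flux of a gradient telescopes to zero. Conversely, if all $Q_\tau$ vanish, put
\[
\Phi(j,\tau)=\sum_{i<j}J(i,\tau)=-\sum_{i\geq j}J(i,\tau).
\]
The first expression bounds the right ends of its monomials and the second bounds their left ends, so $\Phi$ has finite range. Summing \eqref{eq:DH} over the plaquettes to the left of $j\not\equiv\tau$ gives $\Phi(j,\tau+1)=\cG_\tau\Phi(j,\tau)$.
\end{proof}

\subsection{Statement of the results}

\begin{theorem}\label{thm:main}
Consider a chiral Potts model with $N\geq3$, and let $c\neq(0,0)$.
\begin{itemize}
\item[(a)] Every current of charge $c$ is the sum of an elementary current and a trivial current.
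\item[(b)] Suppose the weights are positive. Then the space of currents of charge $c$ modulo trivial currents is one-dimensional in the following cases, and zero in all others:
\begin{itemize}
\item[(i)] $c=(\pm1,\pm1)$, with independent signs, where it is spanned by the current of \cite{IW};
\item[(ii)] $N=4$, $c=(2,2)$, and each of $W$, $\bW$ takes equal values at some pair of points $n$, $n+2$.
\end{itemize}
\end{itemize}
\end{theorem}

Call $c$ \emph{primitive} if $c_0$ and $c_1$ are coprime to $N$.

\begin{theorem}\label{thm:conv}
Let $W,\bW$ be any positive non-degenerate weights, and let $c$ be primitive. A non-zero elementary current of charge $c$ exists if and only if $W(c_0n)$ and $\bW(c_0n)$ satisfy \eqref{eq:CP}, with $\w$ replaced by $\w^{c_0c_1}$, for some $r,s\in(\C^*)^3$. In that case they are chiral Potts weights for this root of unity, or limits of such weights.
\end{theorem}

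For currents of arbitrary range we consider families of weights. Call a real-analytic family $(W_\theta,\bW_\theta)$, $0\leq\theta\leq1$, \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[-] For $\theta>0$ the weights are positive and non-degenerate.
\item[-] At $\theta=0$, $F_1$ is a non-zero constant, and $F_0$ is either a non-zero constant or satisfies \eqref{eq:ND}.
\item[-] If $N$ is composite and $F_j$ is constant at $\theta=0$, then its first Taylor coefficient in $\theta$ that depends on $z$ contains all of $z,\dots,z^{N-1}$.
\end{itemize}
The two options for $F_0$ are the Hamiltonian limit and the limit of decoupled columns. Every positive non-degenerate pair lies on an admissible family, for instance $(1-\theta+\theta W,\ \bW)$.

\begin{theorem}\label{thm:fam}
Let $c$ be primitive. Suppose an admissible family has a non-trivial current of charge $c$ for uncountably many $\theta>0$, with range possibly depending on $\theta$. Then it has a non-zero elementary current of charge $c$ for every $\theta>0$. Its weights are therefore those described in Theorem~\ref{thm:conv}.
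\end{theorem}

\section{Elementary Currents}\label{sec:el}

\subsection{The plaquette relation}

We have $\psi_j=\psi_{j-1}h_j^{c_j}$, and $G_j$ is the only factor of its layer that can act non-trivially on $\psi_{j-1}$ or $\psi_j$. By \eqref{eq:G}, the relation $G_j(a\psi_{j-1}+b\psi_j)=a'\psi_{j-1}+b'\psi_j$ is equivalent to
\begin{equation}\label{eq:P}
(a+bz^{c_j})\,F_j(\w^{-c_{j-1}}z)=(a'+b'z^{c_j})\,F_j(z)\qquad(z^N=1).
\end{equation}

\begin{lemma}\label{lem:zero}
Suppose a solution of \eqref{eq:flux} contains only monomials of width at most $0$. If $c_0$ and $c_1$ are both non-zero, it is the flux of a unique elementary current. Otherwise it vanishes.
\end{lemma}

\begin{proof}
Suppose $c_{\tau+1}\neq0$. The sets $\{\psi_{j-1}h_j^d:d\in\Z_N\}$ with $j\equiv\tau$ are then disjoint, so $Q_{\tau+1}=\cG_\tau Q_\tau$ splits into one relation \eqref{eq:P} per plaquette. This proves the first assertion. If in addition $c_\tau=0$, then $\psi_{j-1}=\psi_j$ has coefficient $a+b$ in $Q_\tau$. This coefficient vanishes by \eqref{eq:P} and \eqref{eq:ND}, so $Q_\tau=0$ and all fluxes vanish.
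\end{proof}

\begin{lemma}\label{lem:eta}
Suppose that, for $j=0$ and $j=1$, the solutions of \eqref{eq:P} are the multiples of one quadruple $(a_j,b_j,a_j',b_j')$ with non-zero entries. Put $\eta_j=a_j'b_j/(a_jb_j')$. Then the space of elementary currents has dimension $1$ if $\eta_0=\eta_1$, and dimension $0$ otherwise.
\end{lemma}

\begin{proof}
An elementary current assigns a multiple of the quadruple to each plaquette. A shared edge fixes the ratio of two adjacent multipliers. As the plane is simply connected, these ratios are consistent exactly when they are consistent around every vertex. The two ways around the vertex between plaquettes $(j,\tau)$ and $(j,\tau+2)$ give the ratios
\[
\frac{a_j'b_{j+1}'}{a_jb_{j+1}}\qquad\text{and}\qquad\frac{b_j'a_{j+1}'}{b_ja_{j+1}},
\]
whose quotient is $\eta_j/\eta_{j+1}$.
\end{proof}

\subsection{Primitive charges}

If $c$ is primitive, take $z^{c_j}$ as the variable in \eqref{eq:P}. This replaces $c$ by $(1,1)$, the root $\w$ by $\w^{c_0c_1}$, and the weights by $W(c_0n)$ and $\bW(c_0n)$. The arguments of this subsection apply to any primitive root of unity, so we take $c=(1,1)$ in the proofs.

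\begin{lemma}\label{lem:one}
For positive non-degenerate weights and primitive $c$, the solutions of \eqref{eq:P} form a space of dimension at most $1$. A non-zero solution has four non-zero entries.
\end{lemma}

\begin{proof}
The pair $(a,b)$ determines $(a',b')$. If the space had dimension $2$, both $f(z)=F_j(z/\w)/F_j(z)$ and $zf(z)$ would lie in the span of $1$ and $z$. Since $N\geq3$, $f$ would be constant, contrary to \eqref{eq:ND}.

By \eqref{eq:Fourier}, a non-zero solution gives $l(\w^n)V(n)=l'(\w^n)V(n-1)$, where $V$ is $W$ or $\bW$. Here $l,l'$ are non-zero affine forms whose four coefficients are non-zero multiples of the four entries. If an entry vanishes, then $V(n)/V(n-1)$ or its reciprocal is affine in $\w^n$ or $\w^{-n}$. An affine function that is real at three points of a circle is constant. So $V$ is geometric, hence constant by positivity, and this contradicts non-degeneracy.
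\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Both quadruples in \eqref{eq:quad} have $\eta_j=x_ry_r/(x_sy_s)$. So \eqref{eq:CP} gives a current, by Lemmas~\ref{lem:eta} and~\ref{lem:one}.

Conversely, take a non-zero elementary current. An edge with non-zero coefficient borders a plaquette of each type. The two lemmas then give quadruples with non-zero entries and $\eta_0=\eta_1$. Choose $r,s$ so that
\[
y_s=a_0,\quad y_r=a_0',\quad x_r=-\frac{y_sb_1}{a_1},\quad x_s=-\frac{y_rb_1'}{a_1'},\quad
\mu_r\mu_s=-\frac{b_0}{x_r},\quad\frac{\mu_r}{\mu_s}=\frac{a_1y_r}{a_1'y_s}.
\]
The equation $\eta_0=\eta_1$ says that $b_0'=-\mu_r\mu_sx_s$. Thus both quadruples are proportional to those in \eqref{eq:quad}, and \eqref{eq:CP} holds.

It remains to recover the curve. Write $(X,Y,M)=(x^N,y^N,\mu^N)$ for the rest of this proof. Multiplying \eqref{eq:P} over all $z$ gives
\begin{equation}\label{eq:per}
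M_r(Y_s-X_r)=M_s(Y_r-X_s),\qquad Y_s-M_rM_sX_r=Y_r-M_rM_sX_s .
\end{equation}
If $M_rM_s\neq1$, call the two common values $\alpha(1-M_rM_s)$ and $\beta(1-M_rM_s)$. Then \eqref{eq:per} is equivalent to
\[
X_p=\beta-\alpha/M_p,\qquad Y_p=\beta-\alpha M_p\qquad(p=r,s).
\]
For generic $(\alpha,\beta,M_r,M_s)$, a common rescaling of $x$ and $y$ places $r,s$ on $\cC_k$ with $k'=\alpha/\beta$, and \eqref{eq:gen} holds. The rescaling does not affect \eqref{eq:CP}.

Every component of the variety \eqref{eq:per} in $(\C^*)^6$ has dimension at least $4$. Its part with $M_rM_s=1$ is given by $Y_s-X_r=Y_r-X_s$ and $(M_r-M_s)(Y_s-X_r)=0$, and has dimension $3$. So the generic points just described are dense. At our point, the forms $a+bz$ and $a'+b'z$ have the same zeros among the roots of unity, and there is at most one. The remaining $N-1$ relations determine $F_j$, up to scale, as a continuous function of $(r,s)$. Hence the weights are limits of chiral Potts weights.
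\end{proof}

\subsection{All charges for positive chiral Potts weights}

\begin{lemma}\label{lem:list}
Consider a chiral Potts model with positive weights, and let $c_0,c_1\neq0$. The elementary currents form a one-dimensional space in cases (i) and (ii) of Theorem~\ref{thm:main}, and vanish otherwise.
\end{lemma}

\begin{proof}
\emph{The four basic charges.} Start from \eqref{eq:quad}, which solves \eqref{eq:P} for $c=(1,1)$. Dividing the relation by $z$ reverses the sign of $c_j$. Replacing $z$ by $\w z$ and exchanging the two sides reverses the sign of $c_{j-1}$. Each operation inverts $\eta_j$. So $\eta_0=\eta_1$ for all four charges $(\pm1,\pm1)$, and Lemmas~\ref{lem:eta} and~\ref{lem:one} apply. This settles $N=3$, and we now assume $N\geq4$.

\emph{Exclusion of other charges.} The ratio $f(n)=W(n)/W(n-1)$ is a M\"obius function of $\w^n$, non-constant by \eqref{eq:gen}. This M\"obius map is real at three points of the unit circle, so it maps the circle homeomorphically onto $\R\cup\{\infty\}$. Hence $f$ is strictly monotone on some set of $N$ consecutive integers.

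Represent $c_0$ by $d\in\{1,\dots,N-1\}$ and put $S(n)=W(n)/W(n-d)$. Then
\[
S(n)/S(n-1)=f(n)/f(n-d).
\]
Therefore $S(n)-S(n-1)$ is never zero, and its signs around $\Z_N$ form exactly two runs, of lengths $d$ and $N-d$. In particular $S$ has a unique maximum and takes no value more than twice. A non-zero current gives a non-zero solution of \eqref{eq:P} for $j=1$, that is,
\[
a+b\w^{c_1n}=(a'+b'\w^{c_1n})\,S(n).
\]

Suppose first that $ab'\neq a'b$. Then neither affine factor vanishes, and $S$ is a non-constant M\"obius function of $\w^{en}$, where $1\leq e\leq N/2$ and $c_1=\pm e$. The unique maximum forces $e$ to be coprime to $N$. As before, $S$ is then a strictly monotone function of the residue of $en+n_0$ in $\{0,\dots,N-1\}$, for some $n_0$. In one period this residue decreases at exactly $e$ steps, no two of them consecutive. So the signs form $2e$ runs. It follows that $e=1$, and that the two runs have lengths $1$ and $N-1$. Thus $c=(\pm1,\pm1)$.

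Suppose next that $ab'=a'b$. Then $S$ is constant outside the zeros of $a'+b'\w^{c_1n}$. There are at most $\gcd(c_1,N)\leq N/2$ such zeros, and we need $N-\gcd(c_1,N)\leq2$. So $N=4$, $c_1=2$, and $S(n)=S(n+2)$ for some $n$. Since $S$ is injective when $c_0=\pm1$, we get $c_0=2$.

\emph{The case $N=4$, $c=(2,2)$.} Now \eqref{eq:P} splits into the two relations
\[
(a\pm b)F_j(-z)=(a'\pm b')F_j(z)\qquad\text{on}\ z^2=\pm1 .
\]
Each has a non-zero solution $(a\pm b,\,a'\pm b')$ exactly when $F_j(-z)^2=F_j(z)^2$ on its pair of points. For $j=1$ this says $W(n)=W(n+2)$, and by \eqref{eq:ND} it holds on at most one pair. For $j=0$ it fails on $z=\pm1$, because $F_0(1)>|F_0(-1)|$. It holds on $z=\pm i$ exactly when $\bW(1)=\bW(3)$ or $\bW(0)=\bW(2)$.

So a current requires the condition in (ii). When that condition holds, each solution space is spanned by a quadruple $(a,\pm a,a',\pm a')$ with equal signs and $aa'\neq0$. Then $\eta_0=\eta_1=1$, and Lemma~\ref{lem:eta} applies.
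\end{proof}

\section{Currents of Arbitrary Range}\label{sec:range}

We now show that fluxes cannot contain monomials of positive width. Sections~\ref{sec:wide}--\ref{sec:flat} use only \eqref{eq:ND}.

\subsection{The widest terms of a flux}\label{sec:wide}

For $\ell\leq m$, let $E[\ell,m]$ be the span of the monomials with left end $\ell$ and right end $m$. Define
\[
\lambda_\ell:E[\ell+1,m]\to E[\ell,m],\qquad \rho_m:E[\ell,m-1]\to E[\ell,m]\qquad(\ell<m)
\]
as follows: $\lambda_\ell q$ is the part of $G_\ell^{-1}q$ with $n_\ell\neq c_\ell$, and $\rho_mq$ is the part of $G_mq$ with $n_m\neq0$. Both maps are injective, by (G1) and (G2).

For $w\geq1$ and $I\subset\{1,\dots,w-1\}$, consider the equation
\begin{equation}\label{eq:lead}
\lambda_\ell\,q_{\ell+1}=\Bigl(\prod_{d\in I}G_{\ell+d}\Bigr)\rho_{\ell+w}\,q_\ell\qquad(\ell\in\Z),\qquad q_\ell\in E[\ell,\ell+w-1],
\end{equation}
where the indices in the product increase from left to right. Let $\cS(w,I)$ be its space of solutions, and put $\cS_w=\cS(w,\{1,\dots,w-1\})$.

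The maps on both sides are injective, so a solution is determined by $q_0$. The same is true if the equations are truncated to $|\ell|\leq M$. The possible values of $q_0$ form a decreasing sequence of finite-dimensional spaces as $M$ grows. Thus the dimension of the truncated solution space is non-increasing in $M$ and eventually equals $\dim\cS(w,I)$. We call this the \emph{truncation property}. It holds for any two-term recursion with injective maps between finite-dimensional spaces.

\begin{lemma}\label{lem:wide}
Suppose a solution of \eqref{eq:flux} contains a monomial of positive width. Then $\cS(w,I)\neq0$ for some $w$ and $I$, either for $(F_0,F_1)$ or for $(1/F_0,1/F_1)$.
\end{lemma}

\begin{proof}
Let $w\geq1$ be the largest width that occurs in any row. Choose $\tau$ and $\ell$ such that $Q_\tau$ has a non-zero component in $E[\ell,\ell+w-1]$. The sequence $\tau\mapsto Q_{1-\tau}$ solves \eqref{eq:flux} for $(1/F_0,1/F_1)$. By this symmetry we may prescribe the parity of $\ell-\tau$.

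For $i\equiv j\equiv\tau$, let $B[i,j]$ be the span of the monomials with left end in $\{i,i+1\}$ and right end in $\{j-1,j\}$. Every monomial lies in exactly one such block. We claim that $\cG_\tau$ preserves each block. The factors to the right of $G_j$ act trivially. If $n_{j-1}\neq0$, this exponent is unchanged. If $n_{j-1}=0$, then $G_j$ acts trivially and $n_j\neq0$ is unchanged. The left end is treated in the same way.

For $j\geq i+2$, the components $Q$ and $Q'$ of $Q_\tau$ and $Q_{\tau+1}$ in $B[i,j]$ therefore satisfy
\begin{equation}\label{eq:block}
G_i^{-1}Q'=K\,G_jQ,\qquad K=G_{i+2}G_{i+4}\cdots G_{j-2}.
\end{equation}

Suppose $w$ is odd. Arrange that $\ell\not\equiv\tau$, and take $i=\ell-1$, $j=\ell+w$. By maximality of $w$, both $Q$ and $Q'$ lie in $E[i+1,j-1]$. The part of \eqref{eq:block} with $n_j\neq0$ reads $0=K\rho_jQ$, which is impossible.

So $w$ is even. Arrange that $\ell\equiv\tau$, and take $i=\ell$, $j=\ell+w$. Neither $Q$ nor $Q'$ has a component in $E[i,j]$. For $p\in\Z$, let $q_{\ell+p}$ be the component of $Q_{\tau+p}$ in $E[\ell+p,\ell+p+w-1]$. The part of \eqref{eq:block} with $n_i\neq c_i$ and $n_j\neq0$ reads $\lambda_\ell q_{\ell+1}=K\rho_{\ell+w}q_\ell$. The same computation applies in every row $\tau+p$. Hence $q$ is a non-zero element of $\cS(w,\{2,4,\dots,w-2\})$.
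\end{proof}

\subsection{Reduction of the leading equation}

\begin{lemma}\label{lem:red}
\begin{itemize}
\item[(a)] If $d\in I$, $d+1\notin I$ and $d\leq w-2$, then replacing $d$ by $d+1$ in $I$ does not change $\dim\cS(w,I)$.
\item[(b)] If $w\geq2$ and $1\notin I$, then $\cS(w,I)\cong\cS(w-1,I-1)$.
\end{itemize}
Consequently $\cS(w,I)\cong\cS_{|I|+1}$.
\end{lemma}

\begin{proof}
(a) Put $\tilde q_\ell=G_{\ell+d}\,q_\ell$, which again lies in $E[\ell,\ell+w-1]$. Apply $G_{\ell+d+1}$ to \eqref{eq:lead}. It commutes with $\lambda_\ell$ and with the factors to the left of $G_{\ell+d}$. In turn, $G_{\ell+d}$ commutes with all the factors to its right. The result is the equation for $\tilde q$ with the new index set, and the steps are reversible.

(b) Write the right-hand side of \eqref{eq:lead} as $A_\ell q_\ell$. The injective map $A_\ell$ changes only exponents at sites $\geq\ell+2$, and does not depend on $n_\ell$. For each value $n_{\ell+1}\neq c_{\ell+1}$, the map $\lambda_\ell$ attaches a fixed non-zero vector in the variable $n_\ell$. It therefore has a left inverse $\lambda_\ell^-$ that changes only $n_\ell$, depends only on $n_\ell$ and $n_{\ell+1}$, and vanishes when $n_{\ell+1}=c_{\ell+1}$. Both $\lambda_\ell$ and $\lambda_\ell^-$ commute with $A_\ell$.

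Given a solution $q$, put $p_{\ell+1}=\lambda_\ell^-q_\ell$. Applying $\lambda_\ell^-$ to \eqref{eq:lead} gives $q_{\ell+1}=A_\ell p_{\ell+1}$. Then
\[
A_\ell\lambda_\ell p_{\ell+1}=\lambda_\ell q_{\ell+1}=A_\ell q_\ell,
\]
so $q_\ell=\lambda_\ell p_{\ell+1}$ for every $\ell$. It follows that $\lambda_{\ell+1}p_{\ell+2}=A_\ell p_{\ell+1}$, which says $p\in\cS(w-1,I-1)$. Conversely, for such a $p$ the formula $q_\ell=\lambda_\ell p_{\ell+1}$ defines an element of $\cS(w,I)$, and this map is injective.

For the last assertion, use (a) to move $I$ to the right end of $\{1,\dots,w-1\}$, and then apply (b) repeatedly.
\end{proof}

\subsection{The obstruction at weak coupling}\label{sec:flat}

Say that a sequence of non-constant functions $F$ \emph{flattens with support} $A\subset\Z_N\setminus\{0\}$ if, after multiplication by constants,
\[
F(z)=1+\ep\sum_{d\neq0}\alpha_dz^d,
\]
where $\ep\to0$ and $(\alpha_d)$ converges to a non-zero vector with support $A$. The support is \emph{full} if $A=\Z_N\setminus\{0\}$.

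\begin{lemma}\label{lem:flat}
Fix $c\neq0$ and $w\geq1$. There is no sequence of pairs $(F_0,F_1)$, each satisfying \eqref{eq:ND} and $\cS_w\neq0$, with either of the following properties.
\begin{itemize}
\item[(a)] Both $F_0$ and $F_1$ flatten with full support.
\item[(b)] The charge $c_1$ is coprime to $N$, $F_1$ flattens, and $F_0$ either flattens or converges to a function satisfying \eqref{eq:ND}. Moreover, $N$ is prime or the supports that occur are full.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $F_j$ flattens with support $A_j$. By \eqref{eq:G},
\[
G_j^{\pm1}h^n=h^n\Bigl[1\pm\ep\sum_{d\neq0}\alpha_d\bigl(\w^{d(n_{j+1}-n_{j-1})}-1\bigr)h_j^d+O(\ep^2)\Bigr].
\]
Thus $G_j$ tends to the identity, and $\rho_j/\ep$ and $\lambda_j/\ep$ converge. The limit of $\rho_j/\ep$ produces $n_j=d$ exactly when $d\in A_j$ and $d\,n_{j-1}\neq0$. The limit of $\lambda_j/\ep$ produces $n_j=c_j+d$ exactly when $d\in A_j$ and $d(n_{j+1}-c_{j+1})\neq0$. Both limits are injective, because $A_j$ contains a unit of $\Z_N$. If instead $F_j$ converges to a function satisfying \eqref{eq:ND}, then $G_j,\rho_j,\lambda_j$ converge to injective maps without rescaling. In either case we keep the same symbols for the limits.

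For each member of the sequence choose a non-zero element of $\cS_w$, and normalise each component $q_\ell$ separately to have norm one. Along a diagonal subsequence all components converge. In the limit, for every $\ell$,
\begin{equation}\label{eq:prop}
\lambda_\ell q_{\ell+1}\quad\text{and}\quad G_{\ell+1}\cdots G_{\ell+w-1}\rho_{\ell+w}q_\ell\quad\text{are non-zero and proportional.}
\end{equation}

Let $j$ be a site at which $F_j$ flattens. Say that $d$ \emph{enters} at $j$ if $\rho_jq_{j-w}$ contains a monomial with $n_j=d$. Every unit $d\in A_j$ enters. If $d$ enters, then \eqref{eq:prop} with $\ell=j-w$ shows that $q_{j-w+1}$ contains a monomial with $n_j=d$. For $j-w<\ell<j$, the maps in \eqref{eq:prop} are injective and preserve $n_j$, because $G_j$ is now the identity. By induction, $q_j$ contains a monomial with $n_j=d$. Finally, \eqref{eq:prop} with $\ell=j$ shows that $\lambda_jq_{j+1}$ contains one too. We have proved that
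\begin{equation}\label{eq:enter}
d\ \text{enters at}\ j\quad\Longrightarrow\quad d-c_j\in A_j .
\end{equation}

In case (a), choose $j$ with $c_j\neq0$. The value $1$ enters at $j-1$, so $q_{j-w}$ contains a monomial with $n_{j-1}=1$. Hence $c_j$ enters at $j$. Then \eqref{eq:enter} gives $0\in A_j$, a contradiction.

In case (b), take $j=1$. If $A_1$ is full, the unit $c_1$ enters and we get the same contradiction. If $N$ is prime, every element of $A_1$ enters, so $A_1-c_1\subset A_1$. This again forces $0\in A_1$.
\end{proof}

\subsection{Moving a rapidity}

Write $\cS_w^{rs}$ for the space $\cS_w$ of the chiral Potts model with rapidities $r,s$.

\begin{lemma}\label{lem:move}
If $\cS_w^{rs}\neq0$, then $\cS_w^{rt}\neq0$ for every $t$ on the same curve with $(x_ty_t)^N\neq(x_ry_r)^N$.
\end{lemma}

\begin{proof}
Let $\cE_v=\prod_\ell E[\ell,\ell+v-1]$. For $v\geq w$, define injective maps $L_t,R_t:\cE_v\to\cE_{v+1}$ by their action on each $E[\ell,m]$:
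\[
L_t=\lambda^{rt}_{\ell-1},\qquad R_t=G^{rt}_{m-w+2}\cdots G^{rt}_{m}\,\rho^{rt}_{m+1}.
\]
The product contains $w-1$ factors $G$. With this notation,
\[
\cS:=\cS_w^{rs}=\{q\in\cE_w:L_sq=R_sq\}.
\]
For $t$ near $s$, let $C_t$ be the invertible map of $\cE_{w+2}$ that acts on $E[\ell,m]$ by $G^{st}_{\ell+1}$. Note that $C_s=1$. We claim that on $\cE_w$
\begin{equation}\label{eq:alg}
L_tR_s=R_sL_t,\qquad L_sR_t=R_tL_s,\qquad C_tL_sL_t=L_tL_s,\qquad C_tR_tR_s=R_sR_t .
\end{equation}

The first two identities hold by (G1), since the maps change exponents on opposite sides of the original left end. For the third, rewrite \eqref{eq:YB} as
\[
G^{st}_{\ell+1}(G^{rs}_\ell)^{-1}(G^{rt}_{\ell+1})^{-1}=(G^{rt}_\ell)^{-1}(G^{rs}_{\ell+1})^{-1}G^{st}_\ell .
\]
Apply this to a monomial with left end $\ell+2$, which $G^{st}_\ell$ fixes, and take the part with $n_\ell\neq c_\ell$. By (G2), only intermediate terms with $n_{\ell+1}\neq c_{\ell+1}$ contribute. This gives the third identity.

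For the fourth, put $U^t_\ell=G^{rt}_{\ell+1}\cdots G^{rt}_{\ell+w}$. Applying \eqref{eq:YB} $w$ times gives
\[
G^{st}_{\ell+1}U^t_{\ell+1}U^s_\ell=U^s_{\ell+1}U^t_\ell\,G^{st}_{\ell+w+1}.
\]
Apply this to $E[\ell,\ell+w-1]$, on which the last factor is trivial, and take the part with $n_{\ell+w+1}\neq0$. Only intermediate terms with $n_{\ell+w}\neq0$ contribute. This completes the proof of \eqref{eq:alg}.

Now consider
\[
\cS'_t=\{u\in\cE_{w+1}:C_tL_su=R_su\}.
\]
It contains both $L_t\cS$ and $R_t\cS$, because for $q\in\cS$
\begin{align*}
C_tL_sL_tq&=L_tL_sq=L_tR_sq=R_sL_tq,\\
C_tL_sR_tq&=C_tR_tL_sq=C_tR_tR_sq=R_sR_tq .
\end{align*}
At $t=s$ we have $\cS'_s=\cS(w+1,\{2,\dots,w\})$, which has dimension $D=\dim\cS$ by Lemma~\ref{lem:red}(b). By the truncation property, some finite truncation of its equations already has a solution space of dimension $D$. The nullity of a finite matrix is upper semicontinuous. Hence $\dim\cS'_t\leq D$ for $t$ near $s$, and so
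\begin{equation}\label{eq:rank}
\dim(L_t\cS+R_t\cS)\leq D .
\end{equation}

In a fixed basis of $\cS$, condition \eqref{eq:rank} is the vanishing of a collection of minors. These are holomorphic on the set where $(x_ty_t)^N\neq(x_ry_r)^N$. That set is a connected curve with finitely many points removed, so \eqref{eq:rank} holds on all of it. By injectivity, $L_t\cS=R_t\cS$. The automorphism $L_t^{-1}R_t$ of $\cS$ has an eigenvector $q$, with eigenvalue $\kappa\neq0$. Then $(\kappa^\ell q_\ell)_{\ell\in\Z}$ is a non-zero element of $\cS^{rt}_w$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose a solution of \eqref{eq:flux} contains a monomial of positive width. By Lemmas~\ref{lem:wide} and~\ref{lem:red}, we have $\cS_w^{rs}\neq0$ for some $w$, after exchanging $r$ and $s$ if necessary. By Lemma~\ref{lem:move}, $\cS_w^{rt}\neq0$ along a sequence $t\to r$. Since $F_j^{rt}\to1$, both functions flatten along a subsequence.

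We check that the supports are full. With $(a,b,a',b')$ given by \eqref{eq:quad} for the pair $(r,t)$, and $\xi=-b/a$, we have
\[
\frac{F^{rt}_j(z/\w)}{F^{rt}_j(z)}=\frac{b'}{b}+\Bigl(\frac{a'}a-\frac{b'}b\Bigr)\frac1{1-\xi^N}\sum_{d=0}^{N-1}\xi^dz^d .
\]
The coefficients of $z,\dots,z^{N-1}$ form a geometric progression, whose ratio $\xi$ has a finite non-zero limit. They also equal $\ep\alpha_d(\w^{-d}-1)+O(\ep^2)$. One of the limiting $\alpha_d$ is non-zero, and therefore all of them are. This contradicts Lemma~\ref{lem:flat}(a).

So every solution of \eqref{eq:flux} has width at most $0$. By Lemma~\ref{lem:zero}, it is the flux of an elementary current, and it vanishes if $c_0$ or $c_1$ does. Lemma~\ref{lem:triv} now gives (a), and Lemma~\ref{lem:list} gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fam}]
Fix $w$ and one of the pairs $(F_0,F_1)$, $(1/F_0,1/F_1)$. By the truncation property, $\cS_w\neq0$ exactly when every truncated system has a non-zero solution. This is the vanishing of a collection of minors that are analytic in $\theta\in(0,1]$. If it held for uncountably many $\theta$, it would hold for all $\theta>0$. Letting $\theta\to0$ would then contradict Lemma~\ref{lem:flat}(b); note that $F_j$ and $1/F_j$ flatten with the same support.

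Taking the union over $w$, we see from Lemmas~\ref{lem:wide} and~\ref{lem:red} that all fluxes have width at most $0$ outside a countable set of $\theta$. By Lemmas~\ref{lem:triv} and~\ref{lem:zero}, a non-zero elementary current exists for uncountably many $\theta$.

The existence of a non-zero solution of \eqref{eq:P} is again a condition on analytic minors, so it holds for all $\theta>0$ and $j=0,1$. By Lemma~\ref{lem:one}, each solution space is a line spanned by a vector with non-zero entries. Thus $\eta_0$ and $\eta_1$ are analytic on $(0,1]$. They agree on an uncountable set, hence everywhere, and Lemma~\ref{lem:eta} concludes the proof.
\end{proof}

\section{Physical Interpretation}\label{sec:phys}

\subsection{Higher parafermions at the FZ point}

On $\cC_{\rm FZ}$, put $x=e^{iu/N}$. For $0<u_s-u_r<\pi$, condition \eqref{eq:gen} holds and the weights are the positive, even FZ weights. Rajabpour and Cardy \cite[Section~II]{RC} conjectured that the order--disorder product of charge $m$ is discretely holomorphic for each $1\leq m\leq N/2$. They allowed the FZ points related by a relabelling of the spins, and for $N=5$ they found that $m=1$ and $m=2$ need different such points.

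A relabelling by a unit of $\Z_N$ preserves the product $c_0c_1$, which is $\pm m^2$ for these observables. By Theorem~\ref{thm:main}, the conjecture therefore fails unless $m^2=\pm1$ in $\Z_N$ or $(N,m)=(4,2)$. No finite-range correction of the observable can repair it.

For $N=6$ this disagrees with a check reported in \cite{RC}, so we verify the case $m=3$ directly. A non-zero solution of \eqref{eq:P} would make $W(n)/W(n+3)$ constant on the even residues or on the odd residues. But
\[
W(0)>W(1)=W(5)>W(2)=W(4)>W(3),
\]
so this ratio exceeds $1$ at $n=0,1$ and is less than $1$ at $n=2,3$.

The exceptional current at $N=4$ is the spin-one parafermion observed in \cite{RC} on the critical Ashkin--Teller line. The last part of the proof of Lemma~\ref{lem:list} produces a current of charge $(2,2)$ for all even, positive, non-degenerate $\Z_4$ weights. These have four parameters, whereas chiral Potts weights have three. So a non-primitive current need not force chiral Potts weights.

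\subsection{The missing Cauchy--Riemann equations}

There are four parafermions $\psi_j$ per unit cell but only two plaquette relations. In the Ising model further relations close the system. Their absence for larger $N$ is the obstacle to a convergence proof discussed in \cite{RC,Cardy}. We show that it cannot be removed by local identities with constant coefficients. Let $T_1$ be the translation of monomials by two sites, and let $T_2=\cG_1\cG_0$. These commuting maps represent the horizontal and vertical translations of the lattice.

\begin{corollary}\label{cor:CR}
Consider a chiral Potts model with positive weights and $N\geq3$, and let $c\neq0$. If $O\in\cO_c$ satisfies $P(T_1,T_2)O=0$ for a non-zero Laurent polynomial $P$, then $O=0$.
\end{corollary}

\begin{proof}
Suppose $O\neq0$, and put $O_\kappa=\sum_{i\in\Z}\kappa^{-i}T_1^iO$. Then $T_1O_\kappa=\kappa O_\kappa$ and $P(\kappa,T_2)O_\kappa=0$. For all but finitely many $\kappa\in\C^*$, both $O_\kappa$ and $P(\kappa,\cdot)$ are non-zero. The sums $T_2^pO_\kappa$, $p\in\Z$, then span a finite-dimensional space and so have uniformly bounded width. Thus $Q_0=O_\kappa$ defines a solution of \eqref{eq:flux}. Solutions with distinct $\kappa$ are linearly independent. But the proof of Theorem~\ref{thm:main} shows that the solutions of \eqref{eq:flux} form a space of dimension at most $1$.
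\end{proof}

Four constant-coefficient relations among the four parafermions, independent over $\C(T_1,T_2)$, would give such a polynomial $P$ by Cramer's rule. So the plaquette relations cannot be completed to a closed system. The same holds for any finite collection of charged operators: none satisfies a discrete Dirac or Laplace equation, with or without a mass. This concerns identities valid for all boundary conditions, and it does not exclude holomorphicity in the scaling limit.

\section{Conclusions}\label{sec:concl}

For positive chiral Potts weights, the four parafermions of \cite{IW} and one current at $N=4$ exhaust the charged conservation laws of finite range. This holds at every modulus and anisotropy allowed by \eqref{eq:gen}, including the self-dual and FZ cases. Conversely, a primitive elementary current characterises the chiral Potts recurrences among positive non-degenerate weights, and so does a primitive current of any range along an admissible family.

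We have not proved the converse for a single pair of positive weights and a current of arbitrary range. Theorem~\ref{thm:fam} leaves room for countably many exceptional points on each family. Any argument that removes them must use more than non-degeneracy. For odd $N$, the complex weights $F_0(\w^n)=F_1(\w^n)=\w^{-n(n+1)/2}$ are non-degenerate, and by \eqref{eq:G} the map $G_j$ sends $n_j$ to $n_j+n_{j-1}-n_{j+1}$, up to a phase. A monomial in row $\tau$ with $n_j=n_{j+1}$ for all $j\equiv\tau$ then moves rigidly by one site per layer. This gives non-trivial currents of charge $(1,1)$ and arbitrarily large width.

\end{document}
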